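\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[text={6.5in,8.6in},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GM}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Optimal smoothing for the fractional Porous Medium Equation]{Optimal smoothing and sharp asymptotics\\ for the fractional Porous Medium Equation on graphs}
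\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal $\ell^1$--$\ell^\infty$ smoothing estimate for $\partial_tu+(-\Delta)^su^m=0$ on every connected infinite graph. It is expressed through mean exit times of the random walk and holds for all times and masses, with constants depending only on $m$ and $s$. On locally finite vertex-transitive graphs, $t\,u^{m-1}/(\log t)^s$ converges for every nontrivial solution of finite mass, and the limit is an explicit function of the entropy of the walk. In particular, the logarithmic smoothing effect known on trees holds on such a graph exactly when the Liouville property fails. For trees with degrees at least $q+1\ge3$ we find the best asymptotic constant, and for homogeneous trees the whole asymptotic profile. We also characterize the initial data that admit a global nonnegative solution, and prove existence and uniqueness of weak dual solutions for all data of finite potential.
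\end{abstract}

\maketitle

\section{Introduction}

The decay of a nonlinear diffusion reflects the large-scale geometry of the underlying space. In this paper we make this dependence precise for nonnegative solutions of
\begin{equation}\label{PME}
\left\{\begin{array}{ll}
\partial_tu+(-\Delta)^su^m=0&\text{in }(0,\infty)\times V,\\
u(0,\cdot)=u_0\ge0&\text{in }V,
\end{array}\right.
\end{equation}
where $0<s\le1$, $m>1$, and $\Delta$ is the normalized Laplacian of a connected infinite weighted graph $(V,b)$, not necessarily locally finite. We write $\mu$ for the degree measure and set
\[
\alpha=\frac1{m-1},\qquad \beta=\frac m{m-1}=\alpha+1 .
\]

On hyperbolic space and for $s=1$, V\'azquez \cite{V} proved that solutions decay like $(\log t/t)^{\alpha}$ and found their asymptotic profile; see \cite{GM} for upper bounds on Cartan--Hadamard manifolds. For $s<1$, upper bounds on manifolds were obtained in \cite{BBGG,BBGM} and, under nonnegative Ricci curvature, in \cite{CGM}. These three papers work with \emph{weak dual solutions} (WDS) and the Green function method, which come from \cite{P,BV}; see also \cite{BE}.

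On graphs, the $\ell^1$ theory for $s=1$ is due to \cite{BSW}. The study of \eqref{PME} was begun by Berchio, Santagati and Vallarino \cite{BSV}, whose work is our starting point. Assuming a Nash inequality, they construct a WDS whenever the potential $(-\Delta)^{-s}u_0$ is bounded \cite[Theorem 3.11]{BSV}. On trees with standard weights and degrees at least $q+1\ge3$, they prove \cite[Theorem 4.1]{BSV} that
\begin{equation}\label{BSVest}
\|u(t)\|_\infty\le Ct^{-\alpha}\big[1+\log(t^\alpha\|u_0\|_1)\big]^{s\alpha}\qquad\text{whenever }t^\alpha\|u_0\|_1\ge1 .
\end{equation}
Later, Bianchi, Hua, Setti and Wojciechowski \cite{BHSW1,BHSW2} treated existence and uniqueness of bounded solutions, and $\ell^1$--$\ell^q$ smoothing under a Sobolev inequality, in a framework that includes nonlocal operators. For related equations on graphs see \cite{AT,SZ}. We know of no lower bound matching \eqref{BSVest} for $s<1$, and of no description of the graphs on which \eqref{BSVest} holds.

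Our first aim is to remove the geometric assumptions from the existence theory. Theorem \ref{thm:class} gives a necessary and sufficient condition on $u_0$ for the existence of a global nonnegative solution. Theorem \ref{thm:WDS} shows that a WDS exists as soon as the potential of $u_0$ is finite at one vertex. It is unique among all WDS, not only among monotone limits or bounded solutions.

Our second and main aim is to find the optimal smoothing estimate. Let $\TT(A)$ be the largest mean exit time of the random walk from a finite set $A$. Theorem \ref{thm:main} states that, on \emph{every} graph and for all $t,M>0$, the minimal solutions satisfy
\begin{equation}\label{intro1}
\sup_{\|u_0\|_1=M}\|u(t)\|_\infty\asymp\sup_{A}\,\min\Big\{\frac M{\mu(A)},\Big(\frac{\TT(A)^s}{t}\Big)^{\alpha}\Big\},
\end{equation}
with constants depending only on $m$ and $s$. It follows that \eqref{BSVest} holds if and only if $\TT(A)$ grows at most logarithmically in $\mu(A)$. On vertex-transitive graphs, every nontrivial solution of finite mass decays at the rate \eqref{intro1} at every vertex.

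In the logarithmic regime we also find the exact constant. On a vertex-transitive graph whose random walk has asymptotic entropy $h$, Theorem \ref{thm:entropy} gives, for every nontrivial $u_0\in\ell^1(V)$,
\begin{equation}\label{intro2}
\lim_{t\to\infty}\frac{t\,\|u(t)\|_\infty^{m-1}}{(\log t)^s}=\frac{\kappa}{h^s},\qquad
\kappa=\frac{\Gamma\big(1+\frac s{m-1}\big)}{(m-1)^{1+s}\,\Gamma\big(1+\frac{sm}{m-1}\big)},
\end{equation}
the limit being $+\infty$ if $h=0$. Thus \eqref{BSVest} is governed by entropy and does not require a spectral gap: it holds on some amenable groups. In the class of trees considered in \cite{BSV}, the best asymptotic constant is the one given by \eqref{intro2} with $h=\frac{q-1}{q+1}\log q$ (Theorem \ref{thm:upper}). On homogeneous trees, Theorem \ref{thm:profile} gives the whole profile, which is a discrete and fractional counterpart of the one in \cite{V}.

Section \ref{sec:prel} fixes the setting and states the estimates on the random walk that we need. Section \ref{sec:WDS} deals with existence and uniqueness, Section \ref{sec:smooth} with \eqref{intro1}, and Section \ref{sec:sharp} with sharp asymptotics. The random walk estimates are proved in Section \ref{sec:last}. The letters $c,C$ denote positive constants whose value may change at each occurrence.

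\section{Preliminaries and exit time estimates}\label{sec:prel}

\subsection{Graph setting}
Let $V$ be countably infinite. Let $b:V\times V\to[0,\infty)$ be symmetric and zero on the diagonal, with $\mu(x)=\deg(x)=\sum_yb_{xy}<\infty$. We assume that the graph is connected and denote its distance by $d$. The norms $\|\cdot\|_p$ of $\ell^p(V)$ refer to $\mu$. We write $\delta_o=\chi_{\{o\}}/\mu(o)$, and $\FF$ for the family of finite nonempty subsets of $V$.

Let $Pf(x)=\mu(x)^{-1}\sum_yb_{xy}f(y)$ and $-\Delta=I-P$. Let $(Z_n)$ be the Markov chain with transition operator $P$, and $p_n(x,y)=\PP_x(Z_n=y)/\mu(y)$. If $(N_r)$ is an independent Poisson process of rate one, the walk $X_r=Z_{N_r}$ has semigroup $e^{r\Delta}$.

\subsection{The fractional Laplacian and its Green operators}
Write $1-(1-z)^s=\sum_{k\ge1}c_kz^k$, so that $c_k\ge0$, $c_1=s$ and $\sum_kc_k=1$. Then
\[
L:=(-\Delta)^s=I-Q,\qquad Q=\sum_{k\ge1}c_kP^k,
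\]
and $Q$ is a symmetric irreducible Markov operator. This defines $Lf$ whenever $Q|f|<\infty$. For bounded $f$ and $s<1$ it agrees with the usual formula
\begin{equation}\label{Bochner}
Lf=\frac s{\Gamma(1-s)}\int_0^\infty(f-e^{r\Delta}f)\,\frac{\dd r}{r^{1+s}} .
\end{equation}
The fractional Green function, which may be infinite, is
\begin{equation}\label{Green}
\GM^s(x,y)=\sum_{k\ge0}a_kp_k(x,y),\qquad \frac s{k+1}\le a_k=\frac{\Gamma(k+s)}{\Gamma(s)\,k!}\le1 .
\end{equation}
Since $\sum_k a_kz^k=(1-z)^{-s}$, the potential of $f\ge0$ is
\[
Gf:=(-\Delta)^{-s}f=\sum_y\GM^s(\cdot,y)f(y)\mu(y)=\sum_{j\ge0}Q^jf .
\]
If $Gf$ is finite at one vertex, then it is finite everywhere, because $QGf\le Gf$. In that case
\begin{equation}\label{potential}
LGf=f,\qquad Q^nGf\to0\quad\text{pointwise as }n\to\infty .
\end{equation}
If $\GM^s$ is finite, this applies to all nonnegative $f\in\ell^1(V)$, since $\GM^s(x,y)\le\GM^s(x,x)$.

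Functions on $D\in\FF$ are extended by zero. For $\lambda\ge0$ let $L_{D,\lambda}f=(Lf+\lambda f)|_D$, $f\in\R^D$. This operator is symmetric with respect to $\mu$ and has nonpositive off-diagonal entries. Its inverse
\[
G_{D,\lambda}=\sum_{j\ge0}(1+\lambda)^{-j-1}(\chi_DQ\chi_D)^j
\]
preserves positivity and increases with $D$. We omit $\lambda$ when it is zero. For $f\ge0$ we have $G_Df\uparrow Gf$ as $D\uparrow V$, and $L_D(f|_D)\ge Lf$ on $D$ whenever $Qf<\infty$.

\subsection{Exit times and entropy}\label{sec:exit}
Let $\tau_A=\inf\{r\ge0:X_r\notin A\}$ and
\[
\TT(A)=\max_{x\in A}\EE_x\tau_A\in[1,\infty),\qquad A\in\FF .
\]
The next result relates $L$ to $\TT$, which does not depend on $s$. The three propositions of this subsection are proved in Section \ref{sec:last}.

\begin{prop}\label{prop:exit}
\textup{(i)} For every $A\in\FF$ we have $\max G_A1\ge\frac12\TT(A)^s$.

\textup{(ii)} Let $f\ge0$ be finitely supported and nontrivial, with $Lf\le\Lambda$ on $V$ for some $\Lambda>0$. Then there is $A\in\FF$ such that
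\[
\mu(A)\le2\|f\|_1/\|f\|_\infty\qquad\text{and}\qquad\|f\|_\infty\le C(s)\,\Lambda\,\TT(A)^s .
\]
\end{prop}

To measure how fast the walk spreads, set for $a,R>0$
\[
\omega_a(R)=\sup\big\{\PP_x(X_r\in A):\ x\in V,\ r\ge R,\ \mu(A)\le e^{aR}\big\}.
\]
Let $\underline h$ be the supremum of those $a>0$ for which $\omega_a(R)\to0$ as $R\to\infty$, with $\underline h=0$ if there are none.

The graph is \emph{transitive} if the bijections of $V$ that preserve $b$ act transitively. It then has \emph{finite entropy} if $\EE_o|\log p_1(o,Z_1)|<\infty$, which is automatic for locally finite graphs. We use the following theorem (\cite{KV} for groups, \cite{KW} in general). On a transitive graph of finite entropy there is a number $h\in[0,\infty)$, the \emph{asymptotic entropy}, such that
\begin{equation}\label{Shannon}
-\tfrac1n\log p_n(o,Z_n)\to h\qquad\PP_o\text{-almost surely};
\end{equation}
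moreover, $h=0$ if and only if all bounded harmonic functions are constant. For the homogeneous tree $T_q$ of degree $q+1$, the speed and the entropy of the walk are
\[
\ell_q=\frac{q-1}{q+1},\qquad h_q=\ell_q\log q .
\]

\begin{prop}\label{prop:entropy}
\textup{(i)} On a tree with $b_{xy}\in\{0,1\}$ and $\deg\ge q+1\ge3$, we have $\underline h\ge h_q$.

\textup{(ii)} If $\inf\mu>0$ and the bottom $b_2$ of the $\ell^2$-spectrum of $-\Delta$ is positive, then $\underline h\ge2b_2$.

\textup{(iii)} On a transitive graph of finite entropy, $\underline h\ge h$. Moreover, given $o\in V$ and $a>h$, for all large $R$ there are sets $A_R\in\FF$ such that
\[
\mu(A_R)\le e^{aR},\qquad\GM^s(o,\cdot)\ge e^{-aR}\ \text{ on }A_R,\qquad\lim_{R\to\infty}\PP_o(\tau_{A_R}>R)=1 .
\]

\textup{(iv)} If $\underline h>0$, then
\begin{equation}\label{Log}
\TT(A)\le C\big(1+\log_+\mu(A)\big)\qquad\forall A\in\FF .
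\end{equation}
\end{prop}

On $T_q$ we need the following standard facts. We fix a vertex $o$ and write $|x|=d(o,x)$.

\begin{prop}\label{prop:Tq}
On $T_q$, $q\ge2$, we have $c\,(1+|x|)^{-1}q^{-|x|}\le\GM^s(x,o)\le Cq^{-|x|}$. For every $\delta>0$,
\begin{equation}\label{LLN}
\lim_{R\to\infty}\ \sup_{x}\,\PP_x\Big(\sup_{r\le R}\big||X_r|-|x|-\ell_qr\big|>\delta R\Big)=0 .
\end{equation}
\end{prop}

\section{Existence of solutions and uniqueness of WDS}\label{sec:WDS}

\subsection{Definitions}
\begin{defi}
A \emph{solution} of \eqref{PME} is a function $u:[0,\infty)\times V\to[0,\infty)$, continuous in $t$, such that $W(t)=\int_0^tu^m(r)\dd r$ satisfies $QW(t)<\infty$ and
\begin{equation}\label{integrated}
u(t)=u_0-LW(t)\qquad\forall t\ge0 .
\end{equation}
\end{defi}

Thus $u(\cdot,x)$ is locally absolutely continuous and the equation holds for a.e.\ $t$. The next definition is that of \cite{BSV}, without the requirement that $Gu_0$ be bounded. The space $\ell^1_{x,\GM^s}(V)$ is defined by the norm $G|f|(x)$.

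\begin{defi}
Assume that $\GM^s$ is finite. A function $u\ge0$ with $u(0)=u_0$ is a \emph{WDS} of \eqref{PME} if, for every $x\in V$, we have $u\in C^0([0,\infty);\ell^1_{x,\GM^s}(V))$ and
\begin{equation}\label{dual}
\int_0^\infty\psi'(t)\,Gu(t,x)\dd t=\int_0^\infty\psi(t)\,u^m(t,x)\dd t\qquad\forall\psi\in C^1_c(0,\infty).
\end{equation}
\end{defi}

Since $|f|\le G|f|$, a WDS is continuous in $t$ at each vertex, so $u^m(\cdot,x)$ is locally integrable.

\subsection{Dirichlet problems and the minimal solution}
We use the classical comparison principle for cooperative systems.

\begin{lem}\label{lem:comp}
Let $D\in\FF$. Let $F:\R^D\to\R^D$ be locally Lipschitz, with $F_x(y)$ nondecreasing in $y_{x'}$ for all $x'\ne x$. If $y,\bar y$ are locally absolutely continuous, $y'\le F(y)$ and $\bar y'\ge F(\bar y)$ a.e., and $y(0)\le\bar y(0)$, then $y\le\bar y$.
\end{lem}

\begin{proof}
Where $y_x>\bar y_x$ we have $F_x(y)\le F_x(y\vee\bar y)\le F_x(\bar y)+C\sum_{x'}(y_{x'}-\bar y_{x'})_+$. Apply Gronwall's inequality to $\sum_x(y_x-\bar y_x)_+$.
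\end{proof}

The lemma applies when $F(y)$ is $-L_{D,\lambda}(y_+^m)$, $(u_0-L_Dy)_+^m$ or $-(L_{D,\lambda}y)_+^m$. Let $u^{D,\lambda}$ solve $\partial_tu=-L_{D,\lambda}(u_+^m)$ with datum $u_0|_D$. By comparison $0\le u^{D,\lambda}\le\max_Du_0$, so it exists for all times. The monotonicity in (ii) below is due to B\'enilan and Crandall \cite{BC}.

\begin{lem}\label{lem:Dir}
Let $u=u^{D,\lambda}$ and $\sigma=\max G_{D,\lambda}1$.

\textup{(i)} The function $u$ increases with $D$ and with $u_0$. It lies below every solution of \eqref{PME} whose datum is at least $u_0$.

\textup{(ii)} We have $\|u(t)\|_1\le\|u_0\|_1$, and $t^\alpha u(t,x)$ is nondecreasing in $t$. Hence, for $0<t_1<t_2$,
\begin{equation}\label{mono}
t_1^\beta u^m(t_1)\,(t_1^{-\alpha}-t_2^{-\alpha})\le\alpha\int_{t_1}^{t_2}u^m\dd t\le t_2^\beta u^m(t_2)\,t_1^{-\alpha}.
\end{equation}

\textup{(iii)} For $t>0$ we have $L_{D,\lambda}u^m(t)\le\alpha u(t)/t$ and $\|u(t)\|_\infty\le(\alpha\sigma/t)^\alpha$. For $t\ge0$ we have $G_{D,\lambda}u(t)=\int_t^\infty u^m\dd r$.
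\end{lem}

\begin{proof}
Nonnegative solutions on a larger set restrict to supersolutions on $D$, which gives (i). The mass decreases because $L_{D,\lambda}$ is symmetric and $L_{D,\lambda}1\ge0$. For $k\ge1$ the function $k^\alpha u(kt)$ solves the same system with a larger datum, so $k^\alpha u(kt)\ge u(t)$. This proves (ii) and gives $\partial_tu\ge-\alpha u/t$, which is the first claim in (iii). Applying $G_{D,\lambda}$ to that claim yields $u^m\le\alpha\sigma\|u\|_\infty/t$, and hence the second. The third follows by integrating $\partial_tG_{D,\lambda}u=-u^m$.
\end{proof}

Let $\underline u=\lim_{D\uparrow V}u^D$ and $W^D(t)=\int_0^t(u^D)^m\dd r$. By monotone convergence, $\underline u$ satisfies \eqref{mono} and
\begin{equation}\label{total}
\int_0^\infty\underline u^m\dd t=Gu_0\qquad\text{with values in }[0,\infty].
\end{equation}
Suppose that
\begin{equation}\label{finite}
\sup_DW^D(t,x)<\infty\qquad\forall t>0,\ x\in V .
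\end{equation}
Then $\underline u$ is finite by \eqref{mono}. Passing to the limit in $u^D+W^D=u_0+QW^D$, which holds on $D$, we see that $\underline u$ is a solution. By Lemma \ref{lem:Dir}(i) it is the \emph{minimal solution}. Condition \eqref{finite} holds if $u_0\in\ell^1(V)$, since $u^D(t,x)\le\|u_0\|_1/\mu(x)$. It also holds if $Gu_0<\infty$, by \eqref{total}.

Our lower bounds will come from the following comparison at the level of potentials.

\begin{lem}\label{lem:barrier}
Let $\phi\ge0$ satisfy $L_{D,\lambda}\phi\le K\phi^{1/m}$ on $D$, with $K>0$. Suppose that $\partial_tU\ge-(L_{D,\lambda}U)_+^m$ and $U(0)\ge z_0\phi$ on $D$, with $z_0>0$. Then
\[
U(t)\ge\big(z_0^{1-m}+K^mt/\alpha\big)^{-\alpha}\phi\qquad\text{on }D .
\]
\end{lem}

\begin{proof}
The factor $z(t)$ in front of $\phi$ solves $z'=-K^mz^m$. Hence $\partial_t(z\phi)\le-(L_{D,\lambda}(z\phi))_+^m$, and Lemma \ref{lem:comp} applies.
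\end{proof}

\subsection{The optimal class of initial data}
In $\R^n$ and for $s=1$, the admissible data are described by a growth condition \cite{AC,BCP}. On a general graph an elliptic inequality takes its place.

\begin{thm}\label{thm:class}
Problem \eqref{PME} has a solution if and only if for every $\varepsilon>0$ there is $\psi:V\to[0,\infty)$ with $Q\psi<\infty$ and
\begin{equation}\label{elliptic}
u_0\le L\psi+\varepsilon\psi^{1/m}.
\end{equation}
\end{thm}

\begin{proof}
Let $u$ be a solution and $T>0$. Put $\psi=\int_0^T(1-t/T)^\beta u^m\dd t$, so that $Q\psi\le QW(T)<\infty$. Multiply the equation by $(1-t/T)^\beta$ and integrate by parts. Since $\alpha m=\beta$, Jensen's inequality gives
\[
u_0-L\psi=\frac\beta T\int_0^T(1-t/T)^\alpha u\dd t\le\beta\,T^{-1/m}\psi^{1/m}.
\]
For large $T$ this is \eqref{elliptic}.

Conversely, assume \eqref{elliptic} and let $z(t)=(1-\varepsilon^mt/\alpha)^{-\alpha}\ge1$ for $0\le t<\alpha\varepsilon^{-m}$. On $D$ we have
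\[
u_0-L_D(z\psi|_D)\le z(u_0-L\psi)\le\varepsilon z\psi^{1/m}.
\]
Since $z'=\varepsilon^mz^m$, the function $z\psi$ is a supersolution of $y'=(u_0-L_Dy)_+^m$. The function $W^D$ solves this system with zero datum. Hence $W^D(t)\le z(t)\psi$ for $t<\alpha\varepsilon^{-m}$ and all $D$. As $\varepsilon$ is arbitrary, \eqref{finite} holds.
\end{proof}

\subsection{Existence and uniqueness of WDS}
\begin{thm}\label{thm:WDS}
Assume that $\GM^s$ is finite. Problem \eqref{PME} has a WDS if and only if $Gu_0$ is finite at some vertex. In that case the WDS is unique, it equals the minimal solution, and
\begin{equation}\label{pointwise}
(m-1)\,t\,u^m(t,x)\le\int_t^\infty u^m(r,x)\dd r=Gu(t,x)\le Gu_0(x)\qquad\forall t>0,\ x\in V .
\end{equation}
\end{thm}

In particular, the estimate $\|u(t)\|_\infty\le Ct^{-1/m}\|Gu_0\|_\infty^{1/m}$, proved on trees and for large times in \cite[Theorem 4.4]{BSV}, holds on every graph and for all $t>0$, with $C=\alpha^{1/m}$.

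\begin{proof}
The condition is necessary by definition. Assume that it holds, and let $u$ be the minimal solution. By \eqref{total}, $W(t)\le Gu_0$, so $Q^nW(t)\to0$ by \eqref{potential}. Applying $\sum_{j<n}Q^j$ to \eqref{integrated} and letting $n\to\infty$, we get
\[
Gu(t)=Gu_0-W(t).
\]
This gives \eqref{dual}. Together with \eqref{total} and \eqref{mono}, it gives \eqref{pointwise}. It also shows that the norm of $u(t)$ in $\ell^1_{x,\GM^s}(V)$ is continuous in $t$. Since $u$ is continuous at each vertex, Scheff\'e's lemma yields continuity in that space. So $u$ is a WDS.

Let $\tilde u$ be any WDS and $\widetilde W(t)=\int_0^t\tilde u^m\dd r$. By \eqref{dual} and continuity, $G\tilde u(t)=Gu_0-\widetilde W(t)$, and so $\widetilde W(t)\le Gu_0$. Applying $L$ and using \eqref{potential}, we find that $\tilde u$ is a solution. Therefore $\tilde u\ge u$. The function $f=\widetilde W(t)-W(t)$ then satisfies $0\le f\le Gu_0$ and $Lf=u(t)-\tilde u(t)\le0$. Hence $f\le Q^nf\le Q^nGu_0\to0$, and $\tilde u=u$.
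\end{proof}

\begin{rem}
Uniqueness can fail among all solutions. On $T_q$, $q\geq2$, choose $j:V\to\Z$ so that each $x$ has one neighbor at level $j(x)+1$ and $q$ neighbors at level $j(x)-1$. Let $u_0=q^{j/m}$. Then $Pu_0=\rho u_0$ with $\rho=(q^{1/m}+q^{1-1/m})/(q+1)<1$, so $Gu_0=(1-\rho)^{-s}u_0$ is finite and unbounded. Since $Pu_0^m=u_0^m$, the function $u\equiv u_0$ is a solution. The WDS, instead, tends to zero by \eqref{pointwise}.
\end{rem}

\section{Optimal smoothing estimates on general graphs}\label{sec:smooth}

From now on $u_0\in\ell^1(V)$ and $u$ is the minimal solution. Whenever $\GM^s$ is finite, and in particular in the setting of \cite{BSV}, this is the unique WDS. Let $B_{o,M}$ be the minimal solution with datum $M\delta_o$, and set
\[
S(t,M)=\sup_{u_0\ge0,\ \|u_0\|_1=M}\|u(t)\|_\infty,\qquad
\Theta(t,M)=\sup_{A\in\FF}\,\min\Big\{\frac M{\mu(A)},\Big(\frac{\TT(A)^s}t\Big)^\alpha\Big\}.
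\]
Both quantities may be infinite when $\inf\mu=0$.

\subsection{The two-sided estimate}
\begin{thm}\label{thm:main}
There are $c=c(m)>0$ and $C=C(m,s)$ such that, on every connected infinite graph,
\[
c\,\Theta(t,M)\le\sup_{o\in V}B_{o,M}(t,o)\le S(t,M)\le C\,\Theta(t,M)\qquad\forall t,M>0 .
\]
\end{thm}

\begin{proof}
\emph{Upper bound.} Let $\|u_0\|_1=M$ and $D\in\FF$, and suppose that $H=\|u^D(t)\|_\infty>0$. Let $f=(u^D(t))^m$. Then $Lf\le\alpha H/t$ on $D$ by Lemma \ref{lem:Dir}(iii), and $Lf\le0$ outside $D$. Moreover $\|f\|_1/\|f\|_\infty\le M/H$. Proposition \ref{prop:exit}(ii) provides $A\in\FF$ with $H\le2M/\mu(A)$ and $H^{m-1}\le C\,\TT(A)^s/t$. Hence $H\le C\Theta(t,M)$, and we let $D\uparrow V$.

\smallskip
\emph{Lower bound.} Fix $A\in\FF$ and put
\[
H=\min\Big\{\frac M{\mu(A)},\Big(\frac{\TT(A)^s}t\Big)^\alpha\Big\},\qquad\sigma=\varepsilon tH^{m-1},
\]
where $\varepsilon=\varepsilon(m)\in(0,\frac12]$ is chosen below. We must find $o$ with $B_{o,M}(t,o)\ge cH$. By Proposition \ref{prop:exit}(i), $\max G_A1\ge\sigma$. The quantity $\max G_{A,\lambda}1$ is continuous in $\lambda$ and vanishes as $\lambda\to\infty$. So there are $\lambda\ge0$ and $o\in A$ with
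\[
G_{A,\lambda}1(o)=\max G_{A,\lambda}1=\sigma .
\]

\emph{Step 1.} We claim that there is a set $D$ with $o\in D\subset A$ for which $g=G_{D,\lambda}1$ satisfies
\begin{equation}\label{goodset}
g\le\sigma,\qquad g(o)\ge\sigma/2,\qquad g\le2\mu(A)\,G_{D,\lambda}\delta_o .
\end{equation}
The construction is suggested by the divisible sandpile \cite{LP}. Let $v=2\mu(A)$, $y=G_{A,\lambda}(v\delta_o-1)$ and $D=\{y>0\}$. By symmetry of $G_{A,\lambda}$,
\[
\sum_Dy\,\mu\ge\sum_Ay\,\mu\ge v\sigma-\mu(A)\sigma=v\sigma/2 ,
\]
so $D\neq\emptyset$. On $D$ we have $L_{D,\lambda}(y|_D)\le L_{A,\lambda}y=v\delta_o-1$, because $y\le0$ on $A\setminus D$. Hence
\[
0<y\le v\,G_{D,\lambda}(\delta_o|_D)-g\qquad\text{on }D .
\]
This forces $o\in D$ and proves the third inequality in \eqref{goodset}. Summing over $D$ against $\mu$ gives $v\sigma/2\le vg(o)$, which is the second. The first holds because $D\subset A$.

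\emph{Step 2.} Let $u=u^{D,\lambda}$ have datum $M\delta_o$, and let $U=G_{D,\lambda}u$. Then $u\le B_{o,M}$ and $\partial_tU=-(L_{D,\lambda}U)^m$. As is customary for sublinear elliptic equations (cf.\ \cite{BK}), we use the barrier $\phi=g^\beta$. By convexity,
\[
L_{D,\lambda}\phi\le\beta g^\alpha L_{D,\lambda}g=\beta\phi^{1/m}.
\]
By \eqref{goodset},
\[
U(0)=MG_{D,\lambda}\delta_o\ge\tfrac12Hg\ge\tfrac12H\sigma^{-\alpha}\phi=\tfrac12(\varepsilon t)^{-\alpha}\phi .
\]
Lemma \ref{lem:barrier} therefore gives
\[
U(\varepsilon t,o)\ge c_1(\varepsilon t)^{-\alpha}\sigma^\beta,\qquad c_1=2^{-\beta}\big(2^{m-1}+\beta^m/\alpha\big)^{-\alpha}.
\]
On the other hand, $U(t,o)\le\sigma\|u(t)\|_\infty\le\alpha^\alpha t^{-\alpha}\sigma^\beta$ by Lemma \ref{lem:Dir}(iii). Choose $\varepsilon$ so that $(\alpha\varepsilon)^\alpha\le c_1/2$. Then, by \eqref{mono},
\[
t^\beta u^m(t,o)\ge\alpha(\varepsilon t)^\alpha\big(U(\varepsilon t,o)-U(t,o)\big)\ge\tfrac12\alpha c_1\sigma^\beta=\tfrac12\alpha c_1\varepsilon^\beta\,t^\beta H^m .\qedhere
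\]
\end{proof}

\begin{rem}
One might expect Dirac masses to be exactly extremal on $T_q$. This is false in general; compare the failure of symmetrization in \cite{VV}. Let $s=1$, $q\ge2$, $M=2(q+1)$ and $t_*=2(q+1)/(m-1)$. If $u_0$ is the indicator function of an edge $D$, then $u^D(t_*)=(2q+1)^{-\alpha}$ on $D$. The solution $B_{o,M}$ is radial, hence at most $2/3$ away from $o$. So $y=B_{o,M}(\cdot,o)$ satisfies $y(0)=2$ and
\[
1-(2/3)^my^{-m}\le\alpha\,(y^{1-m})'\le1 .
\]
The upper bound gives $y^{1-m}\le2q+3$ on $[0,t_*]$. The lower bound then gives $y(t_*)^{1-m}\ge2(q+1)\big(1-(2/3)^m(2q+3)^\beta\big)$. For large $m$ we conclude that $\|B_{o,M}(t_*)\|_\infty<(2q+1)^{-\alpha}\le S(t_*,M)$.
\end{rem}

\subsection{Consequences}
\begin{cor}\label{cor:iff}
\textup{(i)} Estimate \eqref{BSVest} holds for all nonnegative $u_0\in\ell^1(V)$ if and only if \eqref{Log} holds. In particular, its validity does not depend on $m$ or $s$.

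\textup{(ii)} Let $n>0$ and $\vartheta=(n(m-1)+2s)^{-1}$. Then $S(t,M)\le Ct^{-n\vartheta}M^{2s\vartheta}$ for all $t,M>0$ if and only if $\TT(A)\le C\mu(A)^{2/n}$ for all $A\in\FF$.
\end{cor}

\begin{proof}
(i) With $y=t^\alpha M\ge1$ we have $t^\alpha\Theta(t,M)=\sup_A\min\{y/\mu(A),\TT(A)^{s\alpha}\}$. Assume \eqref{Log}. The minimum is at most $1$ if $\mu(A)\ge y$, and at most $C(1+\log y)^{s\alpha}$ otherwise. Conversely, assume \eqref{BSVest} and take $y=\max\{1,\mu(A)\}\TT(A)^{s\alpha}$. We get $\TT(A)\le C(1+\log_+\mu(A)+\log\TT(A))$, which implies \eqref{Log}.

(ii) For sufficiency use $\min\{a,a'\}\le a^{2s\vartheta}(a')^{n(m-1)\vartheta}$ in the definition of $\Theta$. For necessity take $M=\mu(A)$ and $t=\TT(A)^s$.
\end{proof}

By Proposition \ref{prop:entropy}, estimate \eqref{BSVest} thus extends from trees to all graphs with $\inf\mu>0$ and a spectral gap.

\begin{cor}\label{cor:trans}
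Let the graph be transitive and $\|u_0\|_1=M>0$. For every $x\in V$ there is $c_x>0$, depending also on $u_0$, such that
\[
c_x\,\Theta(t,M)\le u(t,x)\le\|u(t)\|_\infty\le C\,\Theta(t,M)\qquad\forall t>1 .
\]
\end{cor}

\begin{proof}
The solution is bounded, so $\partial_tu\ge-Ku+sPu^m$ for some constant $K$. By connectedness, $u>0$ for $t>0$. Let $M_x=u(1,x)\mu(x)\in(0,M]$. By transitivity, $B_{o,M_x}(t,o)$ does not depend on $o$. Lemma \ref{lem:Dir}(i) and Theorem \ref{thm:main} give
\[
u(t,x)\ge B_{x,M_x}(t-1,x)\ge c\,\Theta(t-1,M_x)\ge c\,\frac{M_x}M\,\Theta(t,M).\qedhere
\]
\end{proof}

\section{Sharp asymptotics on trees and transitive graphs}\label{sec:sharp}

Set
\[
\gamma=\frac{\Gamma(1+s\beta)}{\Gamma(1+s\alpha)},\qquad\kappa=\frac{\alpha^{1+s}}\gamma,\qquad\Pi(t,x)=\frac{t\,u^{m-1}(t,x)}{(\log t)^s}.
\]
This $\kappa$ is the constant in \eqref{intro2}. We reduce the problem to one variable, the time $r$ of the random walk. For $F:[0,\infty)\to\R$ let
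\[
\DD F(r)=\frac s{\Gamma(1-s)}\int_0^\infty\big(F(r)-F(r+\rho)\big)\frac{\dd\rho}{\rho^{1+s}}\quad\text{if }s<1,\qquad\DD F=-F'\quad\text{if }s=1 .
\]
An integration by parts and Euler's Beta integral give
\begin{equation}\label{power}
\DD\big[(R-\cdot)_+^{s\beta}\big](r)=\gamma\,(R-r)^{s\alpha}\qquad\text{for }0\le r<R .
\end{equation}

\subsection{The sharp upper bound}
\begin{lem}\label{lem:up}
For every $\varepsilon>0$ there is $C_\varepsilon=C(\varepsilon,m,s)$ with the following property. Let $w\ge0$ be bounded, with $Lw\le w^{1/m}$ on $V$. Let $x\in V$ and $R,\eta>0$ be such that $e^{r\Delta}w(x)\le\eta$ for all $r\ge R$. Then
\[
w(x)\le(1+\varepsilon)\gamma^{-\beta}R^{s\beta}+C_\varepsilon\eta .
\]
\end{lem}

\begin{proof}
The function $F(r)=e^{r\Delta}w(x)$ is smooth and bounded. By \eqref{Bochner} (by the heat equation if $s=1$) and Jensen's inequality,
\[
\DD F(r)=e^{r\Delta}Lw(x)\le F(r)^{1/m}.
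\]
Let $K_0=(1+\varepsilon/2)\gamma^{-\beta}$ and $c_0=(K_0\gamma)^m-K_0>0$. Note that $(K\gamma)^m-K\ge c_0$ for $K\ge K_0$. Define $\rho$ by $c_0\rho^{s\beta}=2\eta$, and let
\[
K=\max_{0\le r\le R}\frac{F(r)-\eta}{(R+\rho-r)^{s\beta}},
\]
the maximum being attained at $r_0$. Suppose that $K>K_0$. The function $\bar F=\eta+K(R+\rho-\cdot)_+^{s\beta}$ lies above $F$ on $[0,\infty)$ and touches it at $r_0$. Hence
\[
\DD\bar F(r_0)\le\DD F(r_0)\le\bar F(r_0)^{1/m}.
\]
With $z=R+\rho-r_0\ge\rho$, this and \eqref{power} give $(K\gamma)^mz^{s\beta}\le\eta+Kz^{s\beta}$. So $c_0\rho^{s\beta}\le\eta$, a contradiction. Therefore $w(x)=F(0)\le\eta+K_0(R+\rho)^{s\beta}$, which implies the claim.
\end{proof}

\begin{thm}\label{thm:upper}
If $\underline h>0$, then for every $M>0$
\[
\limsup_{t\to\infty}\frac{t\,S(t,M)^{m-1}}{(\log t)^s}\le\frac\kappa{\underline h^{\,s}} .
\]
In particular, on every tree with $b_{xy}\in\{0,1\}$ and $\deg\ge q+1\ge3$, the left-hand side is at most $\kappa h_q^{-s}$.
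\end{thm}

The constant $\kappa h_q^{-s}$ cannot be lowered: by Theorem \ref{thm:entropy}, every nontrivial solution of finite mass on $T_q$ attains it.

\begin{proof}
Let $\|u_0\|_1=M$, $D\in\FF$ and
\begin{equation}\label{w}
w=(t/\alpha)^\beta\big(u^D(t)\big)^m,\qquad\text{so that}\qquad t\,\big(u^D(t)\big)^{m-1}=\alpha w^{1/\beta}.
\end{equation}
By Lemma \ref{lem:Dir}, $Lw\le w^{1/m}$ on $V$ and $\mu(\{w>1\})\le M(t/\alpha)^\alpha$. Fix $0<a<\underline h$, and for large $t$ define $R$ by $e^{aR}=M(t/\alpha)^\alpha$. Then $e^{r\Delta}w\le1+\omega_a(R)\|w\|_\infty$ for $r\ge R$. By Lemma \ref{lem:up},
\[
\big(1-C_\varepsilon\omega_a(R)\big)\|w\|_\infty\le(1+\varepsilon)\gamma^{-\beta}R^{s\beta}+C_\varepsilon ,
\]
uniformly in $D$ and $u_0$. As $t\to\infty$ we have $R\sim(\alpha/a)\log t$ and $\omega_a(R)\to0$. So the upper limit is at most $(1+\varepsilon)^{1/\beta}\kappa a^{-s}$. Let $\varepsilon\to0$ and $a\to\underline h$. The last claim follows from Proposition \ref{prop:entropy}(i).
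\end{proof}

\subsection{Transitive graphs}
The matching lower bound uses a fractional moment of the exit time as a barrier.

\begin{lem}\label{lem:low}
Assume $\underline h>0$ and let $0<\theta<\alpha$. For large $t$, let $D_t\in\FF$ satisfy $\mu(D_t)\le t^\alpha$ and $Gu_0\ge t^{-\theta}$ on $D_t$. Then, as $t\to\infty$ and uniformly in $x\in D_t$,
\[
t^\beta u^m(t,x)\ge(1-o(1))\,(\alpha/\gamma)^\beta\,\EE_x\big[\tau_{D_t}^{s\beta}\big]-o(1).
\]
\end{lem}

\begin{proof}
Write $D=D_t$, $\tau=\tau_D$ and $\phi(x)=\EE_x[\tau^{s\beta}]$, so that $\phi=0$ outside $D$. By the Markov property, $\PP_x(\tau>2j\TT(D))\le2^{-j}$ for all integers $j\geq0$. Hence, by \eqref{Log},
\[
\|\phi\|_\infty\le C\,\TT(D)^{s\beta}\le C(\log t)^{s\beta}.
\]
The Markov property also gives
\[
e^{r\Delta}\phi(x)\ge\EE_x[\phi(X_r);\,\tau>r]=\EE_x\big[(\tau-r)_+^{s\beta}\big],
\]
with equality at $r=0$. Insert this in \eqref{Bochner}, or differentiate at $r=0$ if $s=1$. By \eqref{power} and Jensen's inequality,
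\[
L_D\phi(x)\le\gamma\,\EE_x[\tau^{s\alpha}]\le\gamma\,\phi(x)^{1/m},\qquad x\in D .
\]

By Theorem \ref{thm:upper}, $\|u(r)\|_\infty^m\le Cr^{-\beta}(\log r)^{s\beta}$ for large $r$. So $Gu_0<\infty$ by \eqref{total}, and \eqref{pointwise} shows that $U=Gu$ satisfies
\[
U(t)\le Ct^{-\alpha}(\log t)^{s\beta},\qquad\partial_tU=-(LU)^m\ge-\big(L_D(U|_D)\big)_+^m\quad\text{on }D .
\]
We have $U(0)\ge z_0\phi$ with $z_0=t^{-\theta}/\|\phi\|_\infty$. Fix $\zeta\in(\theta/\alpha,1)$ and let $t_1=t^\zeta$. Then $z_0^{1-m}=o(t_1)$, and Lemma \ref{lem:barrier} gives
\[
U(t_1)\ge(1-o(1))\,\alpha^\alpha\gamma^{-\beta}t_1^{-\alpha}\phi\qquad\text{on }D.
\]
Finally, $t^\beta u^m(t)\ge\alpha t_1^\alpha\big(U(t_1)-U(t)\big)$ by \eqref{mono}, and $t_1^\alpha U(t)\to0$ uniformly.
\end{proof}

\begin{thm}\label{thm:entropy}
Let the graph be transitive and of finite entropy. Let $u_0\in\ell^1(V)$ be nonnegative and nontrivial. Then, for every $o\in V$,
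\[
\lim_{t\to\infty}\Pi(t,o)=\lim_{t\to\infty}\|\Pi(t)\|_\infty=\frac\kappa{h^s}\in(0,\infty].
\]
Moreover, \eqref{BSVest} holds if and only if the graph carries a nonconstant bounded harmonic function.
\end{thm}

\begin{rem}
The lamplighter group $\Z_2\wr\Z^3$ is amenable, so its Cayley graphs have no spectral gap. They have $h>0$ by \cite{KV}, and therefore satisfy \eqref{BSVest}. The role of $h$ in the lower bound is suggested by the identity between entropy and speed in the Green metric \cite{BHM}.
\end{rem}

\begin{proof}
Let $h>0$. The upper bound follows from Theorem \ref{thm:upper} and Proposition \ref{prop:entropy}(iii). For the lower bound, the time shift used in Corollary \ref{cor:trans} allows us to assume that $u_0=M\delta_o$. Fix $a>h$ and $0<\theta'<\theta<\alpha$. Let $R=(\theta'/a)\log t$, and let $D_t=A_R$ be given by Proposition \ref{prop:entropy}(iii). For large $t$ we have $\mu(D_t)\le t^{\theta'}$ and $Gu_0\ge Mt^{-\theta'}\ge t^{-\theta}$ on $D_t$. Moreover $\EE_o[\tau_{D_t}^{s\beta}]\ge(1-o(1))R^{s\beta}$. By Lemma \ref{lem:low},
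\[
\liminf_{t\to\infty}\Pi(t,o)\ge\frac\alpha\gamma\Big(\frac{\theta'}a\Big)^s .
\]
Now let $\theta'\to\alpha$ and $a\to h$. Estimate \eqref{BSVest} holds by Proposition \ref{prop:entropy}(iv) and Corollary \ref{cor:iff}.

Let $h=0$. For any $a>0$ take $R=\frac\alpha{2a}\log t$. For large $t$ we have $\mu(A_R)\le t^{\alpha/2}$ and $\TT(A_R)\ge R/2$. Hence, with $M=\|u_0\|_1$,
\[
t\,\Theta(t,M)^{m-1}\ge\min\big\{M^{m-1}t^{1/2},(R/2)^s\big\}.
\]
By Corollary \ref{cor:trans}, $\liminf\Pi(t,o)\ge c\,a^{-s}$ with $c$ independent of $a$. So $\Pi(t,o)\to\infty$, and \eqref{BSVest} fails.
\end{proof}

\subsection{The asymptotic profile on homogeneous trees}
\begin{thm}\label{thm:profile}
On $T_q$, $q\ge2$, let $u_0\ge0$ be finitely supported and nontrivial. Set $\varrho(t)=\frac{\log t}{(m-1)\log q}$. Then
\[
\lim_{t\to\infty}\ \sup_{x\in V}\,\Big|\Pi(t,x)-\frac\kappa{h_q^s}\Big(1-\frac{|x|}{\varrho(t)}\Big)_+^s\Big|=0 .
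\]
\end{thm}

\begin{proof}
Write $\varrho=\varrho(t)$, so that $q^\varrho=t^\alpha$. We must show that, uniformly in $x$,
\begin{equation}\label{goal}
t\,u^{m-1}(t,x)=\frac\alpha\gamma\Big(\frac{(\varrho-|x|)_+}{\ell_q}\Big)^s+o(\varrho^s).
\end{equation}
By Proposition \ref{prop:Tq}, $c(1+|x|)^{-1}q^{-|x|}\le Gu_0(x)\le Cq^{-|x|}$. Fix $\delta\in(0,\frac12)$.

Let $w$ be as in \eqref{w}. By \eqref{pointwise}, $w\le(t/\alpha)^\alpha Gu_0$, so $w(y)\le1$ when $|y|>\varrho+C_0$, for a constant $C_0$. By Theorem \ref{thm:upper}, $\|w\|_\infty\le C\varrho^{s\beta}$ for large $t$. Given $x$, let
\[
R=\frac{(\varrho-|x|)_++\delta\varrho}{\ell_q}\in\Big[\frac{\delta\varrho}{\ell_q},\frac{2\varrho}{\ell_q}\Big].
\]
For large $t$ and all $r\ge R$,
\[
\varrho+C_0-|x|\le\ell_qR-\delta\varrho/2\le(1-\delta/4)\,\ell_qr .
\]
By \eqref{LLN}, $\PP_x(|X_r|\le\varrho+C_0)\to0$ as $t\to\infty$, uniformly in $x$ and $r\ge R$. So Lemma \ref{lem:up} applies with $\eta=o(\varrho^{s\beta})$, uniformly in $x$ and $D$. Letting $D\uparrow V$, and since $\varepsilon$ and $\delta$ are arbitrary, we get the upper bound in \eqref{goal}.

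For the lower bound, the balls $D_t=\{y:|y|\le(1-\delta)\varrho\}$ satisfy the hypotheses of Lemma \ref{lem:low} with $\theta=(1-\delta/2)\alpha$. By \eqref{LLN},
\[
\PP_x\Big(\tau_{D_t}\ge\frac{(1-2\delta)\varrho-|x|}{\ell_q}\Big)\to1\qquad\text{uniformly for }|x|\le(1-2\delta)\varrho .
\]
Hence $t\,u^{m-1}(t,x)\ge\frac\alpha\gamma\,\ell_q^{-s}\big((1-2\delta)\varrho-|x|\big)_+^s-o(\varrho^s)$ uniformly on $V$. Since $\delta$ is arbitrary, \eqref{goal} follows.
\end{proof}

\section{Proofs of the random walk estimates}\label{sec:last}

\begin{proof}[Proof of Proposition \ref{prop:exit}]
(i) Let $g(x)=\EE_x\tau_A$. Then $-\Delta g=1$ on $A$ and $-\Delta g\le0$ outside $A$. Hence $g-e^{r\Delta}g\le\min\{r,\TT(A)\}$, and \eqref{Bochner} gives
\[
Lg\le\frac{\TT(A)^{1-s}}{\Gamma(2-s)}\le2\,\TT(A)^{1-s}.
\]
This is also true for $s=1$. Therefore $g\le2\TT(A)^{1-s}G_A1$, and we take the maximum.

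(ii) We may assume that $\|f\|_\infty=1$. Let
\[
E=\sup\{\TT(A):A\in\FF,\ \mu(A)\le2\|f\|_1\}.
\]
A maximum point of $f$ gives an admissible singleton. If $E=\infty$ there is nothing to prove, so let $E<\infty$. It is enough to show that $1\le C(s)\Lambda E^s$.

For $\theta>0$ let $f_\theta=(I-\theta\Delta)^{-1}f$. Then $0\le f_\theta\le1$, $\|f_\theta\|_1=\|f\|_1$ and $-\Delta f_\theta\le1/\theta$. The set $B=\{f_\theta>1/2\}$ has measure at most $2\|f\|_1$. Exhausting it by finite sets, we get $\EE_x\tau_B\le E$ for all $x$. Dynkin's formula gives
\[
f_\theta(x)=\EE_xf_\theta(X_{\tau_B})+\EE_x\int_0^{\tau_B}(-\Delta f_\theta)(X_r)\dd r\le\frac12+\frac E\theta .
\]
Next we use Kato's formula \cite{K}: for $0<s<1$ and $z\ge0$,
\[
\frac1{1+z^s}=\int_0^\infty\frac{\nu_s(\mathrm d\theta)}{1+\theta z},\qquad\nu_s(\mathrm d\theta)=\frac{\sin\pi s}\pi\,\frac{\theta^{s-1}\dd\theta}{1+2\theta^s\cos\pi s+\theta^{2s}} .
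\]
Here $\nu_s$ is a probability measure. For $s=1$ let $\nu_1$ be the unit mass at $1$. By the spectral theorem, for $R=KE$,
\[
(I+R^sL)^{-1}f=\int f_{R\theta}\,\nu_s(\mathrm d\theta)\le\frac12+\int\min\Big\{\frac12,\frac1{K\theta}\Big\}\nu_s(\mathrm d\theta)\le\frac34,
\]
provided that $K=K(s)$ is large enough. Since $(I+R^sL)^{-1}$ is a Markov operator,
\[
f=(I+R^sL)^{-1}(f+R^sLf)\le\tfrac34+R^s\Lambda .
\]
Hence $1\le4K^s\Lambda E^s$.
\end{proof}

On trees we use the following coupling. Let $Y_r$ be the walk on $\Z$ that starts at $0$ and, at the jump times of $(N_r)$, moves by $+1$ or $-1$ with probabilities $\frac q{q+1}$ and $\frac1{q+1}$. Then $Y_r/r\to\ell_q$ almost surely, and $Y$ reaches $-n$ with probability $q^{-n}$. On a tree with standard weights and $\deg\ge q+1$, each step of $X$ approaches a given vertex $y$ with probability at most $\frac1{q+1}$. So the two walks can be coupled in such a way that
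\begin{equation}\label{coupling}
d(y,X_r)\ge d(y,X_0)+Y_r\qquad\forall r\ge0 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:entropy}]
In (i), (ii) and the first part of (iii), we take $r\ge R$ and $\mu(A)\le e^{aR}$.

(i) By \eqref{coupling}, $\PP_x(X_r=y)\le q^{-d(x,y)}$. Given $a<h_q$, choose $\ell<\ell_q$ with $a<\ell\log q$. Distinguishing whether or not $d(x,X_r)\le\ell r$, and using \eqref{coupling} with $y=x$, we get
\[
\PP_x(X_r\in A)\le\PP(Y_r\le\ell r)+e^{aR}q^{-\ell r}.
\]
Hence $\omega_a(R)\to0$.

(ii) We have $\PP_x(X_r\in A)\le\mu(x)^{-1/2}\|e^{r\Delta}\chi_A\|_2\le Ce^{-b_2r}e^{aR/2}$, so $\omega_a(R)\to0$ for $a<2b_2$.

(iii) Let $a<a'<h$. Conditioning on $N_r$, we find
\[
\PP_x(X_r\in A)\le\PP_x\big(p_{N_r}(x,Z_{N_r})>e^{-a'r}\big)+\mu(A)e^{-a'r}.
\]
The first term does not depend on $x$. It tends to zero by \eqref{Shannon}, since $N_r/r\to1$. Thus $\underline h\ge h$.

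Now let $a>h$. Choose $\delta>0$ with $(h+\delta)(1+\delta)<a$, let $n=\lceil(1+\delta)R\rceil$, and set
\[
A_R=\bigcup_{k=0}^n\big\{y:p_k(o,y)\ge e^{-(h+\delta)n}\big\}.
\]
Then $\mu(A_R)\le(n+1)e^{(h+\delta)n}$, and $A_R$ is finite because $\mu$ is constant. By \eqref{Green}, $\GM^s(o,\cdot)\ge\frac s{n+1}e^{-(h+\delta)n}$ on $A_R$. This gives the first two properties for large $R$. By \eqref{Shannon}, $\frac1n\max_{k\le n}\big(-\log p_k(o,Z_k)\big)\to h$ almost surely. So, with probability tending to one, $Z_0,\dots,Z_n\in A_R$ and $N_R\le n$. On that event $\tau_{A_R}>R$.

(iv) Choose $a,R_0>0$ with $\omega_a(R)\le1/2$ for $R\ge R_0$. Given $A\in\FF$, let $R=\max\{R_0,a^{-1}\log\mu(A)\}$. Then $\PP_x(\tau_A>R)\le1/2$ for all $x$, and the Markov property gives $\TT(A)\le2R$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Tq}]
Let $J$ be the total number of visits of $(Z_n)$ to $o$, so that $\EE_xJ=\frac q{q-1}q^{-|x|}$. By \eqref{Green}, $\GM^s(x,o)\mu(o)\le\EE_xJ$, which is the upper bound.

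Let $\sigma_n$ be the first $k$ with $|Z_k|=n$. Since $|Z_k|-\ell_qk$ is a submartingale, $\EE_o\sigma_n\le n/\ell_q$. By \eqref{Green} and Jensen's inequality,
\[
\sum_{|y|=n}\GM^s(o,y)\mu(y)\ge\EE_o\frac s{1+\sigma_n}\ge\frac s{1+n/\ell_q}.
\]
The lower bound follows, because $\GM^s(o,\cdot)$ is radial and the sphere has measure at most $Cq^n$.

Finally, on $T_q$ the coupling \eqref{coupling} with $y=o$ can be chosen so that $|X|$ and $Y$ have the same increments, except at jumps from $o$. Then $0\le|X_r|-|x|-Y_r\le2J$. The limit \eqref{LLN} follows from the law of large numbers for $Y$ and the bound $\EE_xJ\le2$.
\end{proof}

\end{document}
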